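\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pc}{^{\wedge}_{p}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\title[Cohomological uniqueness of $BPU(p)$]
{A short proof of the cohomological uniqueness of $BPU(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R35, 55R40, 55R12}

\begin{document}

\begin{abstract}
We give a short proof, valid at every prime $p$, of the theorem of
Vavpeti\v c and Viruel that $BPU(p)\pc$ is the only $p$-complete space with
its mod~$p$ cohomology. A transfer computation presents $BPU(p)$ at $p$ as a
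single homotopy pushout, so no stubborn subgroups or higher limits are
needed. We also give elementary proofs of their theorems on the conjectures
of Adams and of Kono and Yagita for $PU(p)$.
\end{abstract}

\maketitle

\section{Introduction}

When a compact connected Lie group has $p$-torsion, its maximal torus no
longer sees all the mod~$p$ cohomology of its classifying space. One may then
ask which subgroups see the rest, and whether the cohomology still determines
the space. The basic test case is the projective unitary group
$PU(p)=U(p)/S^1$, which Vavpeti\v c and Viruel \cite{VV} settled in three
theorems. We reprove all three. Our main concern is the last, which is the
deepest and takes up most of their paper.

Adams conjectured that at odd primes the elementary abelian $p$-subgroups see
everything. This is now known to fail for $PU(p^2)$ \cite{Fan1}. For $PU(p)$
one has

\begin{ThmA}[\cite{VV}]
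A class in $H^*(BPU(p);\F_p)$ that vanishes on all elementary abelian
$p$-subgroups is zero.
\end{ThmA}
\begin{proof}
This is contained in Theorem \ref{detect}.
\end{proof}

Kono and Yagita \cite{KY} conjectured that large Milnor operations $Q_m$ never
kill a given nonzero class of odd degree. For $PU(p)$ this is a consequence of
Theorem A.

\begin{ThmB}[\cite{VV}]
If $p$ is odd and $x\in H^*(BPU(p);\F_p)$ is nonzero of odd degree, then
$Q_mx\neq0$ for all sufficiently large $m$.
\end{ThmB}
\begin{proof}
The argument is in Section \ref{secKY}.
\end{proof}

The uniqueness theorem is due to Dwyer, Miller and Wilkerson \cite{DMW} for
$p=2$, to Broto and Viruel \cite{BV} for $p=3$, and to Vavpeti\v c and Viruel
\cite{VV} for $p\ge5$.

\begin{ThmC}
Let $p$ be any prime. If $X$ is $p$-complete and the unstable algebras
$H^*(X;\F_p)$ and $H^*(BPU(p);\F_p)$ are isomorphic, then
$X\simeq BPU(p)\pc$.
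\end{ThmC}
\begin{proof}
The argument is in Sections \ref{secPush} and \ref{secUnique}.
\end{proof}

The only earlier proof of Theorem C for $p\geq5$ that we know is that of
\cite{VV}. It uses the classifications of the elementary abelian and of the
$p$-stubborn subgroups \cite{O}, the decomposition theorem of Jackowski,
McClure and Oliver \cite{JMO}, their computation of mapping spaces, their
vanishing theorem for higher limits, and Andersen's computation of Weyl group
cohomology \cite{A}. We use none of these, and we do not quote the cases
$p=2,3$. Beyond textbook material, our inputs are the transfer with its double
coset formula, and Lannes' theory, on which \cite{VV} also rests.

The plan is as follows. At $p$, the space $BPU(p)$ is the homotopy pushout of
$BN\leftarrow BK\to BM$, where $N$ is the normalizer of a maximal torus, $M$ is
the finite normalizer of a subgroup $A\cong(\Z/p)^2$, and $K=M\cap N$. Lannes'
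theory gives maps from $BN$ and $BA$ to $X$. The second extends uniquely over
$BK$ and $BM$; for odd $p$ the reason is just that $-1\in SL_2(\F_p)$. By
uniqueness the maps on $BN$ and $BM$ agree on $BK$, and on a pushout nothing
more has to be checked.

For $p=2$, the pushout and the idea of deducing uniqueness from it are due to
\cite{DMW}. For odd $p$, the corresponding pushout for $SU(p)$ was derived by
Belmont, Castellana, Grbi\'c, Lesh and Strumila \cite{BCGLS} from a general
normalizer decomposition; see also \cite{Li}. What we add is its direct proof
by transfer, its application to Theorem C, and a splitting argument
(Lemma \ref{split}) that works at all primes. From \cite{VV} we keep the
reduction of Theorem A to a Sylow subgroup, the use of the characters
$\lambda_{i+1}/\lambda_i$, the reduction of Theorem B to rank two, and the
Borel construction that produces the map on $BN$. In place of their Gysin
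sequence and their appeal to detection for wreath products we use a diagram
chase with polynomials, in the spirit of Quillen's treatment of wreath
products \cite{Q}. Explicit descriptions of the cohomology of $BPU(p)$, which
we do not need, are given in \cite{Vi,KaY,Fan2}.

\medskip
\noindent{\bf Notation.} Cohomology has coefficients in $\F_p$ unless others
are shown, $\Z_p$ denotes the $p$-adic integers, and completion is that of
\cite{BK}. Spaces are taken up to weak equivalence. We write $x|_H$ for the
restriction of a class to $BH$. Throughout, $G=PU(p)$, $T$ is the diagonal
torus, $E=\{g\in T\mid g^p=1\}$, $W=\Sigma_p$ is the group of permutation
matrices, and $N=N_G(T)=T\rtimes W$. Index the basis of $\mathbb C^p$ by
$\Z/p$, put $\zeta=e^{2\pi i/p}$, and let $a,b\in G$ be represented by
\[
e_j\mapsto\zeta^je_j\qquad\text{and}\qquad e_j\mapsto e_{j+1}.
\]
They commute in $G$ and generate a subgroup $A\cong(\Z/p)^2$ of $N$.

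\section{The conjecture of Adams}

Put $C=\langle b\rangle$ and $S=T\rtimes C$. We compare $S$ with its subgroup
$A=\langle a\rangle\times C$, first with integer coefficients.

\begin{Lem}\label{chase}
For $i>0$, restriction induces an injection
\[
H^i\big(C;H^*(BT;\Z)\big)\longrightarrow
H^i\big(C;H^*(B\langle a\rangle;\Z)\big).
\]
\end{Lem}
\begin{proof}
Let $r_j$, for $j\in\Z/p$, be the Chern class of the character
$[\lambda_0,\dots,\lambda_{p-1}]\mapsto\lambda_{j+1}/\lambda_j$ of $T$. These
classes generate $H^2(BT;\Z)$, subject only to the vanishing of
$\sigma=\sum r_j$. They are permuted cyclically by $C$, and they all restrict
to the same generator $t$ of $H^2(B\langle a\rangle;\Z)$. With
$R=\Z[r_0,\dots,r_{p-1}]$ we get a map of exact sequences of $C$-modules
\[
\begin{CD}
0@>>>R@>{\sigma}>>R@>>>H^*(BT;\Z)@>>>0\\
@. @VVV @VV{r_j\mapsto t}V @VVV\\
0@>>>\Z[t]@>{pt}>>\Z[t]@>>>H^*(B\langle a\rangle;\Z)@>>>0.
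\end{CD}
\]
The powers of $r_0\cdots r_{p-1}$ map to a basis of the summand $\Z[t^p]$ of
the trivial module $\Z[t]$, and $C$ permutes the other monomials freely. Hence
$H^i(C;R)\to H^i(C;\Z[t])$ is injective for $i>0$.

Let $x$ be in the kernel of the map in the statement. Its boundary in
$H^{i+1}(C;R)$ is zero by this injectivity, so $x$ lifts to $y\in H^i(C;R)$.
The image of $y$ in $H^i(C;\Z[t])$ is a multiple of $pt$, and $p$ kills that
group. So $y=0$ and $x=0$.
\end{proof}

\begin{Thm}\label{detect}
Let $H$ be $S$, $N$ or $G$. A class in $H^*BH$ that vanishes on $T$ and on $A$
is zero. The same holds with $E$ in place of $T$.
\end{Thm}
\begin{proof}
Compare the integral Serre spectral sequences of $BS\to BC$ and $BA\to BC$.
The second collapses by the K\"unneth theorem. By Lemma \ref{chase}, the first
injects into it at $E_2$ in all positive columns. Differentials land in these
columns, so the first collapses too. Therefore every $C$-invariant class in
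$H^*(BT;\Z)$ extends to $BS$. Moreover, a nonzero integral class that vanishes
on $T$ has its leading term in a positive column, so it is nonzero on $A$.
Thus $T$ and $A$ detect $H^*(BS;\Z)$.

Now let $x\in H^nBS$, with $n>0$, vanish on $T$ and $A$. So does its integral
Bockstein, which is therefore zero. Hence $x$ is the reduction of an integral
class $y$, and $y|_T$ and $y|_A$ are divisible by $p$. The invariant class
$\frac1p\,y|_T$ extends to some $y'\in H^n(BS;\Z)$. Then $y-py'$ vanishes on
$T$, and also on $A$ because $p$ kills $H^n(BA;\Z)$. So $y=py'$ and $x=0$.

The restrictions $H^*BG\to H^*BN\to H^*BS$ are injective by transfer
\cite{BG}, since $\chi(G/N)=1$ and $[N:S]=(p-1)!$. Finally, $H^*BT\to H^*BE$
is injective.
\end{proof}

\section{The conjecture of Kono and Yagita}\label{secKY}

\begin{proof}[Proof of Theorem B]
Since $x$ has odd degree it vanishes on $T$, so $x|_A\ne0$ by Theorem
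\ref{detect}. In $H^*BA=\Lambda(u_1,u_2)\otimes\F_p[t_1,t_2]$, with
$t_i=\beta u_i$, write $x|_A=u_1f_1+u_2f_2$ for polynomials $f_1,f_2$, not both
zero. Then
\[
(Q_mx)|_A=t_1^{p^m}f_1+t_2^{p^m}f_2 .
\]
Once $p^m$ exceeds the degree of $f_2$ in $t_1$, the two summands have no
monomial in common, and the sum is nonzero.
\end{proof}

\section{A homotopy pushout}\label{secPush}

Put $M=N_G(A)$ and $K=M\cap N$. For commuting $g,h\in G$, let
$\omega(g,h)\in S^1$ be the commutator of their lifts to $U(p)$. Since
$\omega(a,b)=\zeta$, this is a nondegenerate alternating form on $A$. We begin
with the classical facts about these groups.

\begin{Lem}\label{groups}
\leavevmode
\begin{enumerate}
\item A homomorphism $\rho\colon A\to G$ with
$\omega(\rho(a),\rho(b))=\zeta$ is conjugate to the inclusion.
\item $C_G(A)=A$, $M/A=SL(A)\cong SL_2(\F_p)$, and $K/A$ is the Borel subgroup
stabilizing $\langle a\rangle$.
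\item $(G/N)^T=N/N$, $(G/N)^A=M/K$ and $(N/A)^A=K/A$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Lift $\rho(a),\rho(b)$ to unitary matrices $\alpha,\gamma$ with
$\alpha^p=\gamma^p=1$. As $\alpha\gamma=\zeta\gamma\alpha$, every $p$-th root
of unity is an eigenvalue of $\alpha$. If $v$ is a unit vector fixed by
$\alpha$, then in the orthonormal basis $(\gamma^jv)$ the two matrices are
those defining $a$ and $b$.

(2) If $g$ centralizes $A$, then $\omega(g,-)=\omega(h,-)$ on $A$ for some
$h\in A$. A lift of $h^{-1}g$ commutes with the matrices defining $a$ and $b$,
so it is scalar. Thus $C_G(A)=A$. Conjugation preserves $\omega$, and by (1)
it realizes all of $SL(A)$. Finally, $A\cap T=\langle a\rangle$ and $T$ is the
identity component of $C_G(a)$. So an element of $M$ normalizes $T$ exactly
when it normalizes $\langle a\rangle$.

(3) Only the middle equality needs proof. Suppose $A$ fixes $gN$, that is,
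normalizes $T'=gTg^{-1}$. Since $p^2\nmid|W|$, the group $A\cap T'$ is
nontrivial, so by (2) it contains $mam^{-1}$ for some $m\in M$. The identity
component of the centralizer of this element is $mTm^{-1}$. Hence
$T'=mTm^{-1}$ and $gN=mN$. Conversely, $A$ fixes every $mN$.
\end{proof}

For compact Lie groups $H\subset H'$, let
$\tr_H^{H'}\colon H^*BH\to H^*BH'$ be the transfer \cite{BG}. If $V\subset H'$
is closed, Feshbach's double coset formula \cite{Fe} states that
\[
(\tr_H^{H'}x)|_V=\sum_i\chi_i\,\tr_{V\cap g_iHg_i^{-1}}^V(c_{g_i}^*x).
\]
The sum runs over the components of the orbit type strata of
$V\backslash H'/H$. Here $g_i$ represents a point of the $i$-th component,
$\chi_i$ is the Euler characteristic with compact supports of that component,
and $c_g(v)=g^{-1}vg$.

If $V$ is a torus or an elementary abelian $p$-group, the transfer to $V$ from
a proper closed subgroup $V'$ is zero. For a torus this holds because $V/V'$
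has an invariant vector field without zeros. In the other case it holds
because $H^*BV\to H^*BV'$ is onto and $p$ divides the index. So for such $V$,
if $(H'/H)^V$ is finite, then
\begin{equation}\label{fixed}
(\tr_H^{H'}x)|_V=\sum_{gH\in(H'/H)^V}c_g^*x .
\end{equation}

\begin{Thm}\label{pushout}
Let $P$ be the homotopy pushout of $BN\leftarrow BK\to BM$. The natural map
$P\to BG$ is an isomorphism in mod~$p$ cohomology.
\end{Thm}
\begin{proof}
We first show that $H^*BN\oplus H^*BM\to H^*BK$ is onto. The Bruhat
decomposition of $SL_2(\F_p)$ gives $M=K\sqcup KsK$, where
$D=K\cap sKs^{-1}$ contains $A$ with index $p-1$. For $y\in H^*BK$, the double
coset formula for finite groups gives $(\tr_K^My)|_K=y+\tr_D^Kc_s^*y$. Every
$u\in H^*BD$ equals $-\tr_A^D(u|_A)$, so
\begin{equation}\label{bruhat}
y=(\tr_K^My)|_K+\tr_A^Kv,\qquad\text{where } v=c_s^*(y|_A).
\end{equation}
In particular, a class that vanishes on $A$ comes from $BM$. By \eqref{fixed}
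and Lemma \ref{groups}(3), $\tr_A^Kv-(\tr_A^Nv)|_K$ is such a class. So
\eqref{bruhat} writes any $y$ as the sum of a class from $BM$ and a class from
$BN$.

Since $[M:K]=p+1$, the map $H^*BM\to H^*BK$ is injective. The Mayer--Vietoris
sequence now identifies $H^*P$ with the set of $x\in H^*BN$ such that $x|_K$
comes from $BM$. For such an $x$ the class $x|_A$ is $M$-invariant, so
\eqref{fixed} and Lemma \ref{groups}(3) give
\[
(\tr_N^Gx)|_T=x|_T,\qquad(\tr_N^Gx)|_A=(p+1)\,x|_A=x|_A .
\]
By Theorem \ref{detect}, $x=(\tr_N^Gx)|_N$. Thus $H^*BG\to H^*P$ is onto. It is
injective because $H^*BG\to H^*BN$ is.
\end{proof}

\section{The uniqueness theorem}\label{secUnique}

Let $X$ be as in Theorem C, and identify $H^*X$ with $H^*BG$. We shall map $P$
to $X$. For an elementary abelian $p$-subgroup $V\subset G$ we use the
following results of Lannes
\cite[Th\'eor\`emes 3.1.1, 3.2.1, 3.2.4 and \S3.4]{L}; for the parts that
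concern only $G$, see also \cite{H}.

\begin{itemize}
\item[(L1)] Passing to cohomology identifies both $[BV,X]$ and the set of
conjugacy classes of homomorphisms $V\to G$ with the set of unstable algebra
maps $H^*BG\to H^*BV$.
\end{itemize}
Let $f_V\colon BV\to X$ correspond to the inclusion, and let $X_V$ be its
component in $\Map(BV,X)$.
\begin{itemize}
\item[(L2)] The component of $T_VH^*BG$ at the inclusion is $H^*BC_G(V)$,
where $T_V$ is Lannes' functor. If this algebra is free in degrees $\le2$, then
$X_V$ is $p$-complete and the natural map $H^*BC_G(V)\to H^*X_V$ is an
isomorphism.
\end{itemize}
Freeness means that $\Lambda^2H^1\oplus H^1\to H^2$, given by product and
Bockstein, is injective; for $p=2$, that $S^2H^1\to H^2$ is. It holds for $BT$,
for $BA$, and for $BO(2)$ at $p=2$. By naturality, the isomorphism in (L2) is
$N_G(V)$-equivariant, and evaluation at the base point $X_V\to X$ induces the
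restriction from $G$ to $C_G(V)$.

A $p$-complete space with the unstable algebra $H^*BA$ is a $K(A,1)$, because
a basis of $H^1$ defines a mod~$p$ equivalence to $BA$. Likewise, one with the
algebra $H^*BT$ is a $K(\Z_p^{p-1},2)$, because $H^3=0$ allows a basis of $H^2$
to be lifted to $\Z_p$ coefficients.

We deal with the two finite groups first.

\begin{Lem}\label{finite}
For $H=K$ and for $H=M$, exactly one homotopy class of maps $BH\to X$ restricts
to the class of $f_A$.
\end{Lem}
\begin{proof}
The group $\Gamma=H/A$ acts freely on $BA=EH/A$ with quotient $BH$, so
$\Map(BH,X)\simeq\Map(BA,X)^{h\Gamma}$. By (L1), $\Gamma$ preserves $X_A$. The
classes in question are therefore the homotopy classes of sections of
$(X_A)_{h\Gamma}\to B\Gamma$. By (L2) and Lemma \ref{groups}(2), the fibre is a
$K(A,1)$ and $\Gamma$ acts on $A$ by conjugation. So it suffices that
$H^2(\Gamma;A)=H^1(\Gamma;A)=0$. For odd $p$ this holds because $\Gamma$
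contains the central element $-1$. For $p=2$ it holds because $A$ is free over
the mod~$2$ group ring of a Sylow $2$-subgroup of $\Gamma$.
\end{proof}

To treat $N$, consider the $W$-module
$L=\pi_2(BT\pc)=\Z_p^p/\Z_p(1,\dots,1)$. Let $\varepsilon\colon L\to\F_p$ be
the sum of the coordinates, viewed also as a class in $H^2K(L,2)=H^2BT$.

\begin{Lem}\label{split}
Let $Y\to BW$ be a fibration with fibre $K(L,2)$ and with the given action of
$W$ on $L$. If $\varepsilon$ extends to $Y$, then there is a map $BN\to Y$ over
$BW$ which on fibres is the completion $BT\to K(L,2)$.
\end{Lem}
\begin{proof}
Such fibrations are classified by the obstruction $k\in H^3(W;L)$ to a
section. As $N=T\rtimes W$, the fibrewise completion of $BN\to BW$ is the one
with obstruction zero. So we must show that $k=0$. The transgression of
$\varepsilon$ is $\pm\varepsilon_*k$, and it vanishes by hypothesis. The map of
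exact sequences
\[
\begin{CD}
0@>>>\Z_p@>>>\Z_p^p@>>>L@>>>0\\
@. @| @VV{\mathrm{sum}}V @VV{\varepsilon}V\\
0@>>>\Z_p@>p>>\Z_p@>>>\F_p@>>>0
\end{CD}
\]
then shows that $k$ has boundary zero in $H^4(W;\Z_p)$. So $k$ comes from
$H^3(W;\Z_p^p)=H^3(\Sigma_{p-1};\Z_p)=0$.
\end{proof}

\begin{Prop}\label{normalizer}
There is a map $f_N\colon BN\to X$ such that $(f_N^*x)|_T=x|_T$ and
$(f_N^*x)|_A=x|_A$ for all $x\in H^*X=H^*BG$.
\end{Prop}
\begin{proof}
Suppose first that $p$ is odd. We have $C_G(E)\subset C_G(a)\subset N$, and $W$
acts faithfully on $E\cong L/p$, so $C_G(E)=T$. The based action of $W$ on $BE$
gives an action on $X_E$, by (L1). By (L2), $X_E$ is a $K(L',2)$ for a
$\Z_p$-lattice $L'$ with a $W$-isomorphism $L/p\cong L'/p$.

This isomorphism lifts. Indeed, by averaging over $\Sigma_{p-1}$, the image in
$L'/p$ of the first basis vector lifts to a $\Sigma_{p-1}$-fixed element of
$L'$. That element defines a $W$-map $\Z_p^p\to L'$. Since $(L/p)^W=0$ for odd
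$p$, we have $(L')^W=0$, so the map kills $(1,\dots,1)$. The resulting map
$L\to L'$ reduces to the given isomorphism, and hence is an isomorphism.

Evaluation at the base point is $W$-invariant, so it extends to a map from
$Y=(X_E)_{hW}$ to $X$. Let $z\in H^2BG$ classify the central extension
$\Z/p\to SU(p)\to G$. The map $\pi_1T\to\pi_1G=\Z/p$ is the sum of the
coordinates, so $z|_T=\varepsilon$. Thus the pullback of $z$ from $X$ to $Y$
extends $\varepsilon$. Lemma \ref{split} gives $f_N\colon BN\to Y\to X$. The
map on fibres $BT\to X_E$ agrees with the identification (L2) in degree $2$,
and hence in all degrees. So $(f_N^*x)|_T=x|_T$.

The map $H^2BN\to H^2BT$ is injective, because $H^1BT=0$ and $H^2BW=0$.
Therefore $f_N^*z=z|_N$. By (L1), the restriction of $f_N$ to $BA$ induces
$B\rho^*$ for some homomorphism $\rho\colon A\to G$, and we have just seen that
$B\rho^*z=z|_A$. So $\rho$ and the inclusion pull $SU(p)$ back to equivalent
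central extensions of $A$. These have the same commutators, whence
$\omega(\rho(a),\rho(b))=\zeta$. By Lemma \ref{groups}(1), $\rho$ is conjugate
to the inclusion, and so $(f_N^*x)|_A=x|_A$.

Now let $p=2$. Then $C_G(E)=N=O(2)$, so $X_E$ is $2$-complete with
$H^*X_E=\F_2[w_1,w_2]$ and $Sq^1w_2=w_1w_2$. Let $F$ be the fibre of
$w_1\colon X_E\to BW$. It is $2$-complete by the fibre lemma
\cite[II.5.1]{BK}, and $H^*F=\F_2[w_2]$ by the Gysin sequence. So
$F=K(\Z_2,2)$. If $W$ acted trivially on $\pi_2F$, then $H^3(W;\Z_2)=0$ would
give $X_E\simeq F\times BW$, and $Sq^1$ would vanish on $H^2$. So $W$ acts by
the sign, and $\pi_2F\cong L$. As $w_2$ extends $\varepsilon$, Lemma
\ref{split} gives a mod~$2$ equivalence $BN\to X_E$. It induces the identity
of $\F_2[w_1,w_2]$, since the only other graded automorphism,
$w_2\mapsto w_2+w_1^2$, does not commute with $Sq^1$. Its composite with
evaluation is the required $f_N$.
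\end{proof}

\begin{proof}[Proof of Theorem C]
Take $f_N$ from Proposition \ref{normalizer} and $f_M\colon BM\to X$ from Lemma
\ref{finite}. Both restrict to $f_A$ up to homotopy, the first by (L1). By
Lemma \ref{finite} they are homotopic on $BK$, so they define a map
$f\colon P\to X$. The composite
\[
H^*BG=H^*X\xrightarrow{\ f^*\ }H^*P\longrightarrow H^*BT\times H^*BA
\]
is restriction, so $f^*$ is injective by Theorem \ref{detect}. By Theorem
\ref{pushout}, its source and target have the same finite dimension in each
degree. Hence $f$ is a mod~$p$ equivalence, as is $P\to BG$, and
$X\simeq P\pc\simeq BG\pc$.
\end{proof}

\end{document}
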